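# A short proof that order equals degree for homotopy invariants in the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podkorytov proved that, in the stable range, the order of a homotopy invariant equals its degree with respect to the Curtis filtration. We give a short proof of the full theorem. One inequality follows from an induction on Mal'cev coordinates, which also settles a conjecture in his paper. The other follows from an explicit operator built from paths and barycentric coordinates.

## 1. Introduction

Let $X$ be a finite CW complex of dimension at most $m$, and let $Y$ be an $(n-1)$-connected CW complex, where $0\le m<2n-1$. Maps and homotopies are unbased. We assume $X\neq\varnothing$, the empty case being trivial. Let $f\colon[X,Y]\to U$ be any function to an abelian group.

For a map $a\colon X\to Y$, let $\mathbf 1_r(a)\colon (X\times Y)^r\to\mathbb Z$ be the characteristic function of the $r$th Cartesian power of its graph. The **order** $\operatorname{ord}f$ is the least $r\geq0$ such that $\mathbf 1_r(a)\mapsto f([a])$ defines a homomorphism on the group generated by these functions.

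For a pointed set $S$, let $FS$ be the free group on $S$ with the base point set equal to $1$. Write $\gamma_k$ for the lower central series. Choose a pointed simplicial set $E$ with $|E|\simeq Y$, and put $\Gamma=|FE|$. This is Milnor's model of $\Omega\Sigma|E|$. By the Freudenthal theorem the inclusion $|E|\subset\Gamma$ is $(2n-1)$-connected, so it identifies the abelian group $B=[X,Y]$ with $[X,\Gamma]$. The **Curtis filtration** is
$$B_k=\operatorname{im}\big([X,|\gamma_kFE|]\to[X,\Gamma]\big),\qquad k\ge1 .$$
The **degree** $\deg f$ is the least $r\ge0$ such that
$$\sum_{e_1,\dots,e_l\in\{0,1\}}(-1)^{e_1+\dots+e_l}f(e_1b_1+\dots+e_lb_l)=0$$
whenever $b_i\in B_{k_i}$ and $k_1+\dots+k_l>r$. Order and degree are $\infty$ if there is no such $r$.

**Theorem** (Podkorytov [1]). $\operatorname{ord}f=\deg f$.

### Previous work

To my knowledge, the only earlier proof is that of [1]; I use the section numbers of its arXiv version. Podkorytov has also proved analogous theorems for maps to the circle [2] and from the circle [4].

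I keep three things from [1]:

- the reformulation in terms of formal sums of maps;
- the use of the high connectivity of the squared augmentation ideal;
- the plan of improving a formal sum one step at a time, by an operator that treats distant and nearby simplices differently.

### What is new

**The inequality $\operatorname{ord}f\le\deg f$** is proved directly for continuous maps, by one induction (Section 3). This replaces the Lie rings, the Poincaré–Birkhoff–Witt theorem and the simultaneous simplicial approximation of [1, §§4–7, 18]. It also gives more: Proposition A below is the conjecture "$M_s\subset J_s$" of [1, §19]. The algebraic technique goes back to Jennings [8], and a similar induction for free nilpotent groups appears in [4, Lemma 7.1].

**The inequality $\deg f\le\operatorname{ord}f$** is proved with a new operator, formula (3). Its local terms are obtained by stopping paths at variable times, and they add up by telescoping. (Fragmenting a homotopy in this way is a standard device; compare [3, Lemma 7.2].) This removes the following constructions of [1, §§2, 12–15]:

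- the "dummy" simplicial group and its extension operators;
- the Euler characteristic inversion formula and the realization map;
- the Dold–Kan partitions;
- the specially ordered subdivisions, the families of collapsing maps $e_z,e_Z$, and the six constants governing them.

No result of [1–4] is used.

## 2. Preliminaries

### Standard facts

Let $F$ be a free group and $I\subset\mathbb Z[F]$ its augmentation ideal.

**(M)** (Magnus; see [9, Part I, Ch. IV].) Let $\mu$ be the homomorphism from $F$ to the units of the ring of noncommutative integral power series that sends each generator $x$ to $1+\xi_x$. Then $g\in\gamma_kF$ if and only if $\mu(g)-1$ has no terms of degree less than $k$.

**(F)** (Fox [5].) The ideal $I$ is a free right $\mathbb Z[F]$-module on the elements $x-1$, where $x$ runs over the generators. Hence $I^k$ is free on the *monomials* $(x_1-1)\cdots(x_k-1)$. Also, $g-1\in I^k$ for $g\in\gamma_kF$.

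We also use basic simplicial homotopy theory [6], and the fact that subgroups of finitely generated nilpotent groups are finitely generated.

**As an abstract group, $\Gamma$ is free on the pointed set $|E|$, and $\gamma_k\Gamma=|\gamma_kFE|$.** Indeed, let $z$ be an interior point of $\Delta^d$. By the normal form for points of a realization, $g\mapsto[g,z]$ is an injective homomorphism $FE_d\to\Gamma$, and $[g,z]$ lies in the realization of a simplicial subset exactly when $g$ lies in that subset. Since realization preserves finite products, any finitely many elements of $\Gamma$ lie in the image of one such homomorphism. Both assertions follow.

### Filtered groups

A function from a set $G$ to an abelian group is always extended additively to $\mathbb Z[G]$.

For a group filtered by subgroups $G=G_1\supset G_2\supset\cdots$, let $J_k=J_k(G)\subset\mathbb Z[G]$ be spanned by the products
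$$(g_1-1)\cdots(g_l-1),\qquad l\ge0,\quad g_i\in G_{k_i},\quad k_1+\dots+k_l\ge k .$$
Then $J_0=\mathbb Z[G]$, $J_1$ is the augmentation ideal, and $J_aJ_b\subset J_{a+b}$. Homomorphisms that preserve the filtrations preserve the ideals $J_k$. We filter free groups by the lower central series, so that $J_k=I^k$ for them.

**Lemma 1.** *The pointwise product of functions $\alpha_1,\dots,\alpha_t$ from $G$ to a ring satisfies*
$$(\alpha_1\cdots\alpha_t)(J_k)\subset\sum_{k_1+\dots+k_t=k}\alpha_1(J_{k_1})\cdots\alpha_t(J_{k_t}).$$

*Proof.* The ring homomorphism $g\mapsto g\otimes g$ sends $g-1$ to $(g-1)\otimes g+1\otimes(g-1)$. It therefore sends $J_k$ into $\sum_{a+b=k}J_a\otimes J_b$. This proves the case $t=2$, and the rest follows by induction. ∎

### Reformulation

An **ensemble** is a finite formal sum $A=\sum n_a\,a$ of maps $X\to Y$, with $n_a\in\mathbb Z$. Its class is $[A]=\sum n_a[a]\in\mathbb Z[B]$. Call $A$ **$r$-null** if
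$$\sum n_a\,\big(a(x_1),\dots,a(x_r)\big)=0\ \text{ in }\mathbb Z[Y^r]\qquad\text{for all }x_1,\dots,x_r\in X .$$
The same definitions apply to maps $X\to\Gamma$.

Being $r$-null means exactly that $\sum n_a\mathbf 1_r(a)=0$. So $\operatorname{ord}f$ is the least $r$ such that $f$ kills the classes of all $r$-null ensembles. Composition with a fixed map, on either side, preserves $r$-nullity. We may therefore replace $X$ and $Y$ by homotopy equivalent spaces. From now on, $Y=|E|$ and $X$ is a finite polyhedron of dimension at most $m$ [7, Theorem 2C.5].

By definition, $\deg f$ is the least $r$ such that $f$ kills $J_{r+1}(B)$. The theorem thus follows from the next two propositions. Let $\mathcal G=C(X,\Gamma)$ be the group of continuous maps, filtered by $\mathcal G_k=C(X,\gamma_k\Gamma)$.

**Proposition A.** *Every $r$-null ensemble of maps $X\to\Gamma$ lies in $J_{r+1}(\mathcal G)$. In particular, its class lies in $J_{r+1}(B)$.*

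**Proposition B.** *Every element of $J_{r+1}(B)$ is the class of an $r$-null ensemble of maps $X\to Y$.*

## 3. Proof of Proposition A

Let $A$ be $r$-null. Let $V\subset\mathcal G$ be the subgroup generated by the finitely many maps occurring in $A$, and put $V_k=V\cap\mathcal G_k$.

Let $P_k$ be the rational span of the functions $V\to\mathbb Q$ of the form $v\mapsto\theta(v(x_1),\dots,v(x_k))$, where $x_i\in X$ and $\theta\colon\Gamma^k\to\mathbb Q$ is arbitrary. Then $P_k\subset P_{k+1}$ and $P_kP_l\subset P_{k+l}$. Every function in $P_r$ kills $A$.

For $v\in V_k$, let $\mu_k(v)$ be the family of all degree $k$ coefficients of the series $\mu(v(x))$, $x\in X$. By (M), $\mu_k$ embeds $V_k/V_{k+1}$ in a product of copies of $\mathbb Z$. Also, $V_k/V_{k+1}$ is a subgroup of the finitely generated nilpotent group $V/V_{k+1}$. So it is free abelian of finite rank.

Choose $g_1,\dots,g_N\in V$, with weights $1\le w_1\le\dots\le w_N\le r$, such that those of weight $k$ represent a basis of $V_k/V_{k+1}$ for each $k\le r$. Every $v\in V$ is uniquely of the form
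$$v=g_1^{t_1(v)}\cdots g_N^{t_N(v)}\,v',\qquad t_i(v)\in\mathbb Z,\quad v'\in V_{r+1}. \tag{1}$$

**Claim.** $t_i\in P_{w_i}$ for all $i$.

We use induction on the weight. Let $g_1,\dots,g_j$ be the elements of weight less than $k$, and assume the claim for them. For $x\in X$, consider the product
$$\mu(g_j(x))^{-t_j(v)}\cdots\mu(g_1(x))^{-t_1(v)}\,\mu(v(x)).$$
In each factor, every coefficient of degree $l$ belongs to $P_l$ as a function of $v$. For the last factor this holds because its constant term is $1$ and its other coefficients lie in $P_1$. For the others it follows from the expansion
$$\mu(g_i(x))^{-t_i}=\sum_{a\ge0}\binom{-t_i}{a}\big(\mu(g_i(x))-1\big)^a ,$$
in which the binomial coefficient lies in $P_{aw_i}$ and the power has no terms of degree less than $aw_i$.

The product therefore has the same property. By (1), its coefficients of degree $k$, for all $x$ together, form the vector $\sum_{w_i=k}t_i(v)\,\mu_k(g_i)$. The finitely many vectors $\mu_k(g_i)$ are linearly independent. So each $t_i$ of weight $k$ is a rational linear combination of finitely many of these coefficients, and lies in $P_k$. This proves the claim.

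Now expand (1) binomially in $\mathbb Z[\mathcal G]$:
$$v\equiv\sum_{a_1w_1+\dots+a_Nw_N\le r}\binom{t_1(v)}{a_1}\cdots\binom{t_N(v)}{a_N}\,(g_1-1)^{a_1}\cdots(g_N-1)^{a_N}\pmod{J_{r+1}} .$$
By the claim, each coefficient is an integer-valued function in $P_r$, so it kills $A$. Hence $A\in J_{r+1}(\mathcal G)$. ∎

## 4. Proof of Proposition B

Fix $s=r+1$.

### 4.1. Words and sections

For a compact polyhedron $T$, let $W(T)=F\,C(T,Y)$, where $C(T,Y)$ is pointed by the constant map to the base point $*$. Elements of $W(T)$ are *words* whose letters are maps $T\to Y$. Words can be restricted or precomposed letter by letter. Multiplying out a word pointwise gives a continuous map $T\to\Gamma$.

Let $K$ be a triangulation of $X$. A **section** over $K$ is a family $u=(u_\sigma)_{\sigma\in K}$, with $u_\sigma\in W(\sigma)$, compatible with restriction to faces. Sections form a group $G(K)$, filtered by the subgroups
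$$G_k(K)=\{u: u_\sigma\in\gamma_kW(\sigma)\text{ for all }\sigma\}.$$
Multiplying out a section gives a map $\bar u\colon X\to\Gamma$. We write $[u]\in B$ for its class; $u\mapsto[u]$ is a homomorphism.

Every element of $B_k$ is the class of a section in $G_k(K)$. Indeed, order the vertices of $K$. Since $\gamma_kFE$ is a Kan complex, the element is represented by a simplicial map $K\to\gamma_kFE$. Now regard simplices of $E$ as singular simplices of $Y=|E|$.

Call $A\in\mathbb Z[G(K)]$ **$t$-null** if, for all $\sigma_1,\dots,\sigma_t\in K$, not necessarily distinct, it is killed by the restriction homomorphism of rings
$$\mathbb Z[G(K)]\to\mathbb Z[W(\sigma_1)\times\dots\times W(\sigma_t)]=\bigotimes_i\mathbb Z[W(\sigma_i)] .$$

### 4.2. Lifting to paths

Let $PY$ be the space of paths in $Y$ starting at $*$, and put $\widetilde W(T)=F\,C(T,PY)$. Evaluation at the end point induces $\mathrm{ev}\colon\widetilde W(T)\to W(T)$. Let $I(T)$ and $\tilde I(T)$ be the augmentation ideals of $W(T)$ and $\widetilde W(T)$.

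**Lemma 2.** *Let $s\ge2$. There are additive maps $\lambda_\sigma\colon I(\sigma)^2\to\tilde I(\sigma)^2$, for $\sigma\in K$, that commute with restriction to faces, satisfy $\mathrm{ev}\circ\lambda_\sigma=\mathrm{id}$, and send $I(\sigma)^k$ into $\tilde I(\sigma)^k$ for $2\le k\le s$.*

*Proof.* Let $k\geq 2$, and consider the simplicial abelian groups $I^k=I(\Delta^\bullet)^k$ and $\tilde I^k=\tilde I(\Delta^\bullet)^k$. Put $S=\operatorname{Sing}Y$. By (F), multiplication gives a simplicial isomorphism
$$(\mathbb Z[S]/\mathbb Z[*])^{\otimes k}\otimes\mathbb Z[FS]\cong I^k,\qquad x_1\otimes\dots\otimes x_k\otimes g\mapsto(x_1-1)\cdots(x_k-1)g .$$
The reduced homology of $Y$ vanishes below degree $n$. By the Eilenberg–Zilber and Künneth theorems, $\pi_d(I^k)=0$ for $d<kn$, and in particular for $d\le m$. The same holds for $\tilde I^k$, because $PY$ is contractible.

Every singular simplex of $Y$ lifts to $PY$. So $\mathrm{ev}\colon\tilde I^k\to I^k$ is surjective, hence a Kan fibration, and its fibre is $(m-1)$-connected. It therefore has the lifting property for $\partial\Delta^d\subset\Delta^d$ when $d\le m$.

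Define $\lambda_\sigma$ by induction on $\dim\sigma$. By (F), $I(\sigma)^2$ has a $\mathbb Z$-basis consisting of the monomials of lengths $2,\dots,s-1$ and the products of monomials of length $s$ with group elements. Each $I(\sigma)^k$ with $2\le k\le s$ is spanned by part of this basis.

For a basis element $w$, take the largest $k\le s$ with $w\in I(\sigma)^k$. The lifts already defined on the proper faces of $\sigma$ give a lift of $w|_{\partial\sigma}$ to $\tilde I^k$. Extend it to a lift $\lambda_\sigma(w)\in\tilde I(\sigma)^k$ of $w$, and extend $\lambda_\sigma$ additively. ∎

### 4.3. The inductive step

For $g$ in a free group $FS$, define its **affine part**
$$p(g)=1+\sum_x n_x(g)\,(x-1)\in\mathbb Z[FS],$$
where $n_x(g)$ is the exponent sum of the generator $x$ in $g$. This is natural in the pointed set $S$. Since $p(g)-1$ is additive in $g$, we have $p(I^2)=0$. Also $p(I)\subset I$ and $p(g)\equiv g\pmod{I^2}$, so
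$$g^{-1}p(g)-1\in I^2 .$$

We shall multiply a section by a homotopically trivial correction that replaces it by its affine part on each small simplex, independently on distant simplices.

**Lemma 3.** *Let $1\le t<s$, and let $A\in J_s(G(K))$ be $(t-1)$-null. Then there are a subdivision $L$ of $K$ and a $t$-null $A'\in J_s(G(L))$ with $[A']=[A]$.*

*Proof.* **Step 1: the subdivision.** Give $X$ the metric $\max_v|x_v-y_v|$, where $x_v$ are the barycentric coordinates of $K$. Put $c=1/(m+2)$. Let $e(x)\in X$ be the point whose coordinates are proportional to $\max(x_v-c,0)$. This is defined because some $x_v\ge1/(m+1)$. The map $e\colon X\to X$ is linearly homotopic to the identity.

If $x\in R\subset X$ and $\operatorname{diam}R\le c$, then $e(R)$ lies in the smallest simplex containing $x$. For such a set $R$, let $\sigma(R)$ be the smallest simplex of $K$ containing $e(R)$.

Let $L$ be any subdivision of $K$ whose simplices have diameter less than $\delta=c/18$. For $u\in G(K)$, the words $u_{\sigma(\tau)}\circ e|_\tau$, $\tau\in L$, form a section $e^*u\in G(L)$. The map $e^*$ is a filtration-preserving homomorphism, and $[e^*u]=[u]$.

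Order the vertices $j$ of $L$, and let $b_j\colon X\to[0,1]$ be their barycentric coordinates. Put
$$\varphi_j=\sum_{i<j,\ i\text{ adjacent to }j}b_i,\qquad \psi_j=\varphi_j+b_j .$$
Both functions vanish at distance $\ge2\delta$ from $j$. Let $N_j$ be the closed ball of radius $2\delta$ about $j$, and put $\sigma_j=\sigma(N_j)$.

**Step 2: the operator.** For $\chi\in\{\varphi_j,\psi_j\}$ and $\omega\colon\sigma_j\to PY$, define $\omega^\chi\colon X\to Y$ by stopping the paths at time $\chi$:
$$\omega^\chi(x)=\omega(e(x))\big(\chi(x)\big)\ \text{ for }x\in N_j,\qquad \omega^\chi(x)=*\ \text{ otherwise}.$$
This map is continuous, and scaling $\chi$ to zero shows that it is null-homotopic. Applying the construction letter by letter gives a homomorphism $\widetilde W(\sigma_j)\to W(X)\to G(L)$. We write $w\mapsto w^\chi$ for the induced map of group rings.

For $u\in G(K)$, put
$$\beta_\sigma(u)=\lambda_\sigma\big(u_\sigma^{-1}p(u_\sigma)-1\big),\qquad Q_j(u)=\beta_{\sigma_j}(u)^{\psi_j}-\beta_{\sigma_j}(u)^{\varphi_j}, \tag{2}$$
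$$M(u)=e^*u\cdot\sum_D\ \prod_{j\in D}Q_j(u)\ \in\ \mathbb Z[G(L)]. \tag{3}$$
Here $D$ runs over all sets of pairwise non-adjacent vertices of $L$, including $\varnothing$, and products are taken in increasing order. We show that $A'=M(A)$ has the required properties.

**Step 3: class and filtration.** Each $Q_j(u)$ is a combination of null-homotopic sections with coefficient sum zero, so $[Q_j(u)]=0$. Thus $[M(u)]=[u]$, and $[A']=[A]$.

Call a function from a filtered group to the group ring of another *filtered* if it sends $J_k$ into $J_k$ for all $k\le s$. Filtered functions are closed under sums and, by Lemma 1, under pointwise products. On a free group, $p$, inversion and the constant $1$ are filtered, hence so is $g\mapsto g^{-1}p(g)-1$. The remaining operations in (2) and (3) are the maps $\lambda_\sigma$ and filtration-preserving homomorphisms. So $\beta_\sigma$, $Q_j$ and $M$ are filtered, and $A'\in J_s$.

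**Step 4: restriction to one simplex.** Let $\tau\in L$ and $\sigma=\sigma(\tau)$. If $j\notin\tau$, then $\varphi_j=\psi_j$ on $\tau$, so
$$Q_j(u)|_\tau=0\qquad(j\notin\tau). \tag{4}$$

Let $j_0<\dots<j_d$ be the vertices of $\tau$. On $\tau$ we have
$$\varphi_{j_0}=0,\qquad\psi_{j_0}=\varphi_{j_1},\quad\dots,\quad\psi_{j_{d-1}}=\varphi_{j_d},\qquad\psi_{j_d}=1 .$$
For $j\in\tau$, the simplex $\sigma$ is a face of $\sigma_j$, and $\beta_{\sigma_j}(u)|_\sigma=\beta_\sigma(u)$. So all the $Q_j(u)|_\tau$ with $j\in\tau$ are computed from the same element $\beta_\sigma(u)$, and their sum telescopes. Stopping at time $0$ gives the augmentation of $\beta_\sigma(u)$, which is $0$. Stopping at time $1$ gives $(u_\sigma^{-1}p(u_\sigma)-1)\circ e|_\tau$. Hence
$$(e^*u)_\tau\Big(1+\sum_{j\in\tau}Q_j(u)|_\tau\Big)=p\big((e^*u)_\tau\big). \tag{5}$$

**Step 5: $A'$ is $t$-null.** Let $\tau_1,\dots,\tau_t\in L$, and let $\operatorname{res}$ be the restriction to $\bigotimes_i\mathbb Z[W(\tau_i)]$. Every section occurring in $Q_j(u)$ equals $1$ on the simplices that miss $N_j$. In particular, $\operatorname{res}Q_j(u)=0$ if $N_j$ misses all the $\tau_i$.

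*Case 1: no ball $N_j$ meets $\tau_i$ for two different indices $i$.* If $N_j$ meets $\tau_i$, then
$$\operatorname{res}Q_j(u)=1\otimes\dots\otimes Q_j(u)|_{\tau_i}\otimes\dots\otimes1 .$$
By (4), only sets $D$ consisting of vertices of the $\tau_i$ contribute to $\operatorname{res}M(u)$. Vertices of different $\tau_i$ are distinct and non-adjacent, so these $D$ are exactly the choices of at most one vertex from each $\tau_i$. The sum in (3) therefore factors, and (5) gives
$$\operatorname{res}M(u)=p\big((e^*u)_{\tau_1}\big)\otimes\dots\otimes p\big((e^*u)_{\tau_t}\big).$$
This is a product of $t$ functions of $u$, each of which kills $J_2$. Since $s>t$, Lemma 1 shows that it kills $J_s$. So $\operatorname{res}A'=0$.

*Case 2: some ball meets two of them, say $\tau_1$ and $\tau_2$.* Let $R_i$ be the union of the balls $N_j$ that meet $\tau_i$. It contains $\tau_i$ and has diameter at most $9\delta$. Since $R_1$ meets $R_2$, their union has diameter at most $18\delta=c$. By (2) and (3), $\operatorname{res}M(u)$ depends only on the restrictions of $u$ to the $t-1$ simplices
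$$\sigma(R_1\cup R_2),\ \sigma(R_3),\ \dots,\ \sigma(R_t).$$
Since $A$ is $(t-1)$-null, $\operatorname{res}A'=0$. ∎

### 4.4. Conclusion

Let $h\in J_s(B)$. By §4.1, $h=[A]$ for some $A\in J_s(G(K))$. This $A$ has augmentation zero, so it is $0$-null. Applying Lemma 3 for $t=1,\dots,r$ gives a triangulation $L$ and an $r$-null element $\sum n_u\,u\in\mathbb Z[G(L)]$ with class $h$.

It remains to replace sections by maps to $Y$. Let $H=W(\Delta^\bullet)=F\operatorname{Sing}Y$. Multiplying out words defines a continuous map $\varepsilon\colon|H|\to\Gamma$. Since the pair $(\Gamma,Y)$ is $m$-connected, the restriction of $\varepsilon$ to the $m$-skeleton is homotopic to a map $\rho\colon|H|^{(m)}\to Y$.

With the vertices of $L$ ordered, a section $u$ is a simplicial map $L\to H$. Its realization $|u|$ takes values in $|H|^{(m)}$, and $\varepsilon\circ|u|=\bar u$. So $\rho\circ|u|\colon X\to Y$ has class $[u]$, and its restriction to a simplex $\tau$ depends only on $u_\tau$. Any $r$ points of $X$ lie in $r$ simplices. Hence $\sum n_u\,(\rho\circ|u|)$ is an $r$-null ensemble with class $h$.

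This proves Proposition B, and with it the Theorem. ∎
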